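\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf Sampling from Log-Concave Densities over Polytopes\\ via Random Barrier Weights: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi\propto e^{-f}$ be a log-concave distribution on a polytope $K=\{\theta\in\R^d:A\theta\le b\}$ that has $m$ constraints and lies in a ball of radius $R$. A theorem of Mangoubi and Vishnoi states that, for $L$-Lipschitz $f$, one can sample from $\pi$ from a warm start in $\tilde O(md+dL^2R^2)$ steps, at an amortized cost per step of roughly $\nnz(A)+d^2$ operations and one evaluation of $f$. The same holds for $\beta$-smooth $f$ with $\beta$ in place of $L^2$. We give a short proof of this theorem, which also removes its hidden logarithmic factors. The sampler draws random weights for the constraints, factors one matrix, and uses it for $d$ Metropolis steps. It needs neither determinants nor inverse maintenance. The analysis applies one elementary lemma twice, and the only result it quotes is the Brascamp--Lieb variance inequality.
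\end{abstract}

\tableofcontents

\section{Introduction}

The input to the problem studied here is a polytope $K:=\{\theta\in\R^d:A\theta\le b\}$, with $A\in\R^{m\times d}$ and $b\in\R^m$, and a value oracle for a convex function $f:K\to\R$. The task is to produce a point whose law is close in total variation (TV) to the distribution $\pi\propto e^{-f}$ on $K$. Constrained Bayesian posteriors and the exponential mechanism of differential privacy are standard examples. We write $\nnz(A)$ for the number of non-zero entries of $A$ and $T_f$ for the cost of one oracle call. A distribution $\mu_0$ is \emph{$w$-warm} if $\mu_0\le w\pi$.

One line of work starts with the Dikin walk of Kannan and Narayanan \cite{KN12} for $f\equiv0$, whose proposals are shaped by the Hessian of the log-barrier. Narayanan and Rakhlin \cite{NR17} extended it to Lipschitz or smooth $f$. Mangoubi and Vishnoi \cite{MV23} added a multiple of the identity to the Hessian, and showed that $O((md+dL^2R^2)\log\frac w\delta)$ steps then give TV error $\delta$. Each of these steps requires a new Hessian, a linear solve and a determinant. The main theorem of their later paper \cite{MV24} lowers the cost of a step to $\tilde O(\nnz(A)+d^2+T_f)$. Its proof builds on \cite{LLV20}, and combines the mixing theorem of \cite{MV23}, the inverse maintenance data structure of Lee and Sidford \cite{LS15}, and a randomized series estimator for the acceptance probability. More recent work on Dikin walks \cite{JC24,CK26,Lu26} concentrates on the number of steps.

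A second line of work uses Gibbs sampling with an auxiliary variable. The variable is Gaussian in the proximal sampler of Lee, Shen and Tian \cite{LST21}, and non-Euclidean versions appear in \cite{GLLST23,GST26}. The work closest to ours is that of Gu, Shi, Tian and Yang \cite{GSTY26}, whose theorems concern the uniform distribution on a polytope. Their second algorithm attaches a Gamma variable to each constraint and runs a Metropolis walk in the fixed metric these variables define. They analyze it on a region that is likely under the joint law, using functional stochastic localization and weak Poincar\'e inequalities.

\medskip\noindent
\textbf{Our contributions.} We prove the theorem of \cite{MV24}, for Lipschitz and for smooth $f$, from the Brascamp--Lieb inequality alone. The sampler has the design of \cite{GSTY26}, combined with the Gaussian variable of \cite{LST21}, and the device of restricting to a likely region is also in \cite{GSTY26}. What we add is a short analysis, which rests on three points.
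\begin{enumerate}
\item The weights multiply the \emph{squared} slacks and have just three degrees of freedom. Each conditional law is then strongly log-concave on all of $K$, and Markov's inequality is the only tail bound needed.
\item A direct argument (Lemma \ref{lem:overlap}) turns a Poincar\'e inequality and one-step overlap into a variance bound. It replaces isoperimetry and conductance, and it serves for both the Metropolis steps and the redrawing of the weights.
\item We show that the chain actually run contracts in $L^2(\pi)$ (Lemma \ref{lem:contraction}). There is no ideal chain to compare with, and there are no errors to accumulate.
\end{enumerate}
Appendix \ref{sec:comparison} compares the ingredients of the three proofs.

\section{Main result}

\begin{theorem}[Main result]\label{thm:main}
Let $K=\{\theta\in\R^d:A\theta\le b\}$, with $A\in\R^{m\times d}$, have non-empty interior and lie in a ball of radius $R$. Let $f:K\to\R$ be convex and either $L$-Lipschitz or $\beta$-smooth, where $L,\beta>0$, and let $\delta\in(0,1)$. Started from a sample of a distribution that is $w$-warm for $\pi\propto e^{-f}$, Algorithm \ref{alg:main} returns a point whose law $\mu$ satisfies $\|\mu-\pi\|_{\TV}\le\delta$. On every run, the number of arithmetic operations is
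\begin{itemize}
\item $O\big((md+dL^2R^2)\log\frac w\delta\big)\times(\nnz(A)+d^2+T_f)$ if $f$ is $L$-Lipschitz,
\item $O\big((md+d\beta R^2)\log\frac w\delta\big)\times(\nnz(A)+d^2+T_f)$ if $f$ is $\beta$-smooth.
\end{itemize}
\end{theorem}

\noindent
This gives Theorem 2.1 of \cite{MV24}, which asserts that such a sampler exists, with absolute constants in place of the logarithmic factors in its $\tilde O$. Our sampler differs from theirs, and we make no claim about their implementation. As in \cite{MV24}, arithmetic is over the reals, and square roots, logarithms, exponentials, and scalar Gaussian or uniform samples have unit cost.

\section{Algorithm}\label{sec:algorithm}

Discard any zero rows of $A$, so that $m\le\nnz(A)$. Let $a_i^\top$ be the $i$th row and $s_i(\theta):=b_i-a_i^\top\theta$ its slack. The interior $\Int(K)$ is the set where all slacks are positive. Put $\lambda:=L^2$ in the Lipschitz case and $\lambda:=\beta$ in the smooth case, and set
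\[
\nu:=m+\lambda R^2,\qquad \sigma:=\frac1{10\sqrt d},\qquad T:=\Big\lceil 2\cdot10^{11}\,\nu\log\frac w\delta\Big\rceil .
\]
We have not optimized the constants. If $w/\delta<2$ we take $T=0$ instead, because the initial law is already within $1-1/w\le w/2<\delta$ of $\pi$.

For $y=(u,c)\in\R_{>0}^m\times\R^d$ and $\theta\in\Int(K)$, define
\begin{equation}\label{eq:V}
V_y(\theta):=f(\theta)+\sum_{i=1}^m\Big(\frac{u_i}2s_i(\theta)^2-3\log s_i(\theta)\Big)+\frac\lambda2\|\theta-c\|_2^2,
\qquad
M_y:=\sum_{i=1}^mu_ia_ia_i^\top+\lambda I_d .
\end{equation}

\begin{algorithm}[H]
\caption{Metropolis walk with random barrier weights}\label{alg:main}
\KwIn{$A$, $b$, a value oracle for $f$, a point $\theta\in\Int(K)$, and the parameters $\lambda,\sigma,T$}
\For{$t=1,\dots,T$}{
Draw independent $\chi_1,\dots,\chi_m$, each a sum of three squared independent standard Gaussians\;
Set $u_i=\chi_i/s_i(\theta)^2$ for all $i$, draw $c\sim N(\theta,\lambda^{-1}I_d)$, and set $y=(u,c)$\;
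Form $M_y$ and compute its Cholesky factorization $M_y=U^\top U$\;
\For{$j=1,\dots,d$}{
Draw $\xi\sim N(0,I_d)$ and set $z=\theta+\sigma U^{-1}\xi$\;
If $z\in\Int(K)$, set $\theta\leftarrow z$ with probability $\min\{1,e^{V_y(\theta)-V_y(z)}\}$\;
}}
\KwOut{$\theta$}
\end{algorithm}

\medskip\noindent
We call one iteration of the outer loop a \emph{round}.

\section{Overview of the proof}

\paragraph{Removing the determinant.}
The walk of \cite{MV23} proposes Gaussian steps with covariance of order $\Phi(\theta)^{-1}/d$, where
\begin{equation}\label{eq:Phi}
\Phi(\theta):=\sum_{i=1}^m\frac{a_ia_i^\top}{s_i(\theta)^2}+\lambda I_d .
\end{equation}
A determinant enters its Metropolis filter because this covariance depends on $\theta$. The matrix $M_y$ is a noisy copy of $\Phi(\theta)$. Once $y$ is part of the state, the proposal is symmetric, and the filter involves only the conditional density $e^{-V_y}$ of $\theta$ given $y$.

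\paragraph{Removing inverse maintenance.}
Forming and factoring $M_y$ by the schoolbook methods costs $O(d\cdot\nnz(A)+d^3)$. This is the budget for $d$ steps, so it is enough to keep $y$ fixed for that long. It remains to show that $O(\nu\log\frac w\delta)$ rounds suffice.

\paragraph{Bounding the number of rounds.}
Call a pair $(\theta,y)$ \emph{good} if $\tr(M_y^{-1}\Phi(\theta))<4d$. For each $y$ the good $\theta$ form a convex set, and for each $\theta$ the pair is good with probability at least $3/4$. On good pairs, the same situation arises at two scales.
\begin{center}
\begin{tabular}{l|c|c|c}
 & local norm & distance at which laws overlap & Poincar\'e constant\\ \hline
one Metropolis step & $M_y$ & $\Omega(1/\sqrt d)$ & $1$\\
one draw of $y$ & $\Phi(\theta)$ & $\Omega(1)$ & $4\nu$
\end{tabular}
\end{center}
Lemma \ref{lem:overlap} loses a factor of the Poincar\'e constant divided by the squared overlap distance. In the first row this is $O(d)$, which the $d$ steps of a round pay for. In the second row it is $O(\nu)$, which determines the number of rounds.

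\section{Preliminaries}

For $M\succ0$ write $\|v\|_M:=\sqrt{v^\top Mv}$.

\begin{lemma}[Brascamp--Lieb inequality \cite{BL76}; see also \cite{BL00}]\label{lem:BL}
Let $\Omega\subset\R^d$ be bounded, open and convex, and let $\psi\in C^2(\Omega)$ satisfy $\nabla^2\psi\succ0$. Let $\mu\propto e^{-W}$ be a probability measure on $\Omega$ such that $W-\psi$ is convex. Then every locally Lipschitz $g\in L^2(\mu)$ satisfies
\[
\Var_\mu(g)\le\int\|\nabla g\|^2_{(\nabla^2\psi)^{-1}}\,\dd\mu .
\]
\end{lemma}

\noindent
The inequality is often stated for smooth $W$ and $g$, with the smaller matrix $(\nabla^2W)^{-1}$. The form above follows by mollifying $W-\psi$ and $g$ on relatively compact convex subsets that exhaust $\Omega$.

Two measures \emph{overlap by $\gamma$} if both dominate a common measure of mass at least $\gamma$. For probability densities $p,q$ and any set $B$,
\begin{equation}\label{eq:TV}
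\int_B\min(p,q)\ge\int_Bp-\|p-q\|_{\TV},
\qquad\text{and}\qquad
\int\sqrt{pq}\ge e^{-a}\ \Longrightarrow\ \|p-q\|_{\TV}\le\sqrt{2a}.
\end{equation}
The second fact holds because $\|p-q\|_{\TV}^2\le1-(\int\sqrt{pq})^2$ by Cauchy--Schwarz. For $p=N(\theta,\Sigma)$ and $q=N(\theta',\Sigma)$, completing the square gives $\int\sqrt{pq}=\exp(-\frac18\|\theta-\theta'\|^2_{\Sigma^{-1}})$.

\section{Proof of the main result}

Given $\theta$, the variable $y=(u,c)$ drawn at the start of a round has density
\begin{equation}\label{eq:p}
p_\theta(y)=\mathrm{const}\cdot e^{-\frac\lambda2\|\theta-c\|_2^2}\prod_{i=1}^ms_i(\theta)^3\,u_i^{1/2}e^{-u_is_i(\theta)^2/2},
\end{equation}
where the constant does not depend on $\theta$. Let $\Pi$ be the joint law of $\theta\sim\pi$ and $y\sim p_\theta$. By \eqref{eq:V} and \eqref{eq:p}, the conditional law of $\theta$ given $y$ is $\pi_y\propto e^{-V_y}$ on $\Int(K)$. An inner step of the algorithm is the Metropolis kernel $Q_y$ with target $\pi_y$ and symmetric proposal $q_\theta:=N(\theta,\sigma^2M_y^{-1})$. In particular, $Q_y$ is reversible for $\pi_y$.

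With $\Phi$ as in \eqref{eq:Phi}, define the set of good pairs and its sections by
\[
G:=\{(\theta,y):\tr(M_y^{-1}\Phi(\theta))<4d\},\qquad G_y:=\{\theta\in\Int(K):(\theta,y)\in G\}.
\]
For fixed $y$, the trace is a constant plus a non-negative combination of the convex functions $s_i(\theta)^{-2}$. Hence $G_y$ is open and convex.

We first prove the general lemma (Lemma \ref{lem:overlap}). We then verify its hypotheses (Lemmas \ref{lem:poincare}--\ref{lem:inner}) and apply it to a round (Lemma \ref{lem:contraction}). The general lemma takes the place of the conductance method \cite{LS93}. Inequality \eqref{eq:pointwise} in its proof is a fixed-scale version of the one in Haj\l asz's definition of Sobolev spaces \cite{Haj96}.

\begin{lemma}[From overlap to variance]\label{lem:overlap}
Let $\Omega\subseteq\R^d$ be open, let $\iota:\Omega\to\R^n$ be smooth with $\Gamma:=(\mathrm D\iota)^\top\mathrm D\iota\succ0$, and put $\rho(\theta,\theta'):=\|\iota(\theta)-\iota(\theta')\|_2$. Let $\mu$ be a probability density on $\Omega$, and let $(\kappa_\theta)_{\theta\in\Omega}$ be a kernel of mass at most $1$ into a measurable space $Z$. Suppose that, for some $\Lambda,\gamma,r>0$,
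\begin{enumerate}
\item[(i)] $\Var_\mu(g)\le\Lambda^2\int\|\nabla g\|_{\Gamma^{-1}}^2\,\dd\mu$ for all bounded, locally Lipschitz $g$;
\item[(ii)] $\kappa_\theta$ and $\kappa_{\theta'}$ overlap by $\gamma$ whenever $\rho(\theta,\theta')<r$.
\end{enumerate}
Then all bounded measurable $g:\Omega\to\R$ and $h:Z\to\R$ satisfy
\[
\Var_\mu(g)\le\frac1\gamma\Big(1+\frac{6\Lambda}r\Big)^2\iint\big(g(\theta)-h(z)\big)^2\,\kappa_\theta(\dd z)\,\mu(\dd\theta).
\]
\end{lemma}

\begin{proof}
Define the bounded function $\eta\ge0$ by $\eta(\theta)^2:=\gamma^{-1}\int(g(\theta)-h)^2\,\dd\kappa_\theta$. The triangle inequality in $L^2$ of the common measure in (ii) gives
\begin{equation}\label{eq:pointwise}
|g(\theta)-g(\theta')|\le\eta(\theta)+\eta(\theta')\qquad\text{whenever }\rho(\theta,\theta')<r .
\end{equation}
We use this to approximate $g$ by a locally Lipschitz function. Let
\[
\ell_t(\theta):=\inf\{g(\theta')+\eta(\theta'):\rho(\theta,\theta')<t\},
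\qquad
\tilde g(\theta):=\frac3r\int_{r/3}^{2r/3}\ell_t(\theta)\,\dd t .
\]
The integrand is monotone in $t$. By \eqref{eq:pointwise} for the lower bound, and the choice $\theta'=\theta$ for the upper bound,
\begin{equation}\label{eq:range}
g(\theta)-\eta(\theta)\le\ell_t(\theta)\le g(\theta)+\eta(\theta)\qquad\text{for }0<t\le r .
\end{equation}
In particular, $|\tilde g-g|\le\eta$.

Suppose $\varepsilon:=\rho(\theta,\theta')<r/3$. Inclusion of $\rho$-balls gives $\ell_{t+\varepsilon}(\theta)\le\ell_t(\theta')\le\ell_{t-\varepsilon}(\theta)$ for $t\in[r/3,2r/3]$. So $\tilde g(\theta')$ lies between the averages of $t\mapsto\ell_t(\theta)$ over the window $[r/3,2r/3]$ shifted by $\varepsilon$ and by $-\varepsilon$. A shift trades one subinterval of $(0,r)$ of length $\varepsilon$ for another, so by \eqref{eq:range} it changes the integral by at most $2\eta(\theta)\varepsilon$. Therefore
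\[
|\tilde g(\theta')-\tilde g(\theta)|\le\frac{6\eta(\theta)}r\,\rho(\theta,\theta').
\]
Thus $\tilde g$ is locally Lipschitz. Since $\rho(\theta,\theta+v)=\|v\|_{\Gamma(\theta)}+o(\|v\|_2)$, we get $\|\nabla\tilde g\|_{\Gamma^{-1}}\le6\eta/r$ wherever the gradient exists. By (i),
\[
\sqrt{\Var_\mu(g)}\le\|g-\tilde g\|_{L^2(\mu)}+\sqrt{\Var_\mu(\tilde g)}\le\Big(1+\frac{6\Lambda}r\Big)\|\eta\|_{L^2(\mu)} .\qedhere
\]
\end{proof}

The next lemma is a real-variable form of the Donnelly--Fefferman estimate \cite{DF83}, and its proof is the change of weight used by Berndtsson and Charpentier \cite{BC00}. For the uniform distribution, a Poincar\'e constant of this order is also used in \cite{GSTY26}.

\begin{lemma}[Poincar\'e inequality for $\pi$]\label{lem:poincare}
Every bounded, locally Lipschitz $g$ on $\Int(K)$ satisfies $\Var_\pi(g)\le4\nu\int\|\nabla g\|^2_{\Phi^{-1}}\,\dd\pi$.
\end{lemma}

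\begin{proof}
Let $\theta_*$ be the center of a ball of radius $R$ containing $K$, and put
\[
\psi(\theta):=\frac1\nu\Big(-\sum_i\log s_i(\theta)+\frac\lambda2\|\theta-\theta_*\|_2^2\Big).
\]
This function is bounded below, and $\nabla^2\psi=\Phi/\nu$. By Cauchy--Schwarz, for every $v\in\R^d$,
\[
\nu\,\nabla\psi^\top v=\sum_i\frac{a_i^\top v}{s_i}+\lambda(\theta-\theta_*)^\top v\le\sqrt{m+\lambda R^2}\,\|v\|_\Phi ,
\]
so $\|\nabla\psi\|_{\Phi^{-1}}\le\nu^{-1/2}$. Subtract a constant from $g$ so that $\int ge^{-\psi/2}\,\dd\pi=0$. Then $ge^{\psi/2}$ is square-integrable and has mean zero under the probability measure proportional to $e^{-f-\psi}$. Apply Lemma \ref{lem:BL} to this function and this measure. The factors $e^{\psi}$ and $e^{-\psi}$ cancel, leaving
\[
\|g\|_{L^2(\pi)}
\le\Big(\nu\int\big\|\nabla g+\tfrac12g\nabla\psi\big\|_{\Phi^{-1}}^2\,\dd\pi\Big)^{1/2}
\le\Big(\nu\int\|\nabla g\|_{\Phi^{-1}}^2\,\dd\pi\Big)^{1/2}+\frac12\|g\|_{L^2(\pi)} .
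\]
Rearrange, and use $\Var_\pi(g)\le\|g\|^2_{L^2(\pi)}$.
\end{proof}

\begin{lemma}[Overlap of the weights]\label{lem:outer}
Let $\iota(\theta):=(\log s_1(\theta),\dots,\log s_m(\theta),\sqrt\lambda\,\theta)$, so that $(\mathrm D\iota)^\top\mathrm D\iota=\Phi$. Let $p^G_\theta(y):=p_\theta(y)\mathbf 1_G(\theta,y)$. If $\|\iota(\theta)-\iota(\theta')\|_2<1/6$, then $p^G_\theta$ and $p^G_{\theta'}$ overlap by $1/4$.
\end{lemma}

\begin{proof}
We first show that $p_\theta^G$ has mass at least $3/4$. Fix $\theta$, draw $y\sim p_\theta$, and write $H_i:=a_ia_i^\top/s_i(\theta)^2$. Then $\Phi=\sum_iH_i+\lambda I_d$ and $M_y=\sum_i\chi_iH_i+\lambda I_d$. Put $M':=\sum_i\chi_i^{-1}H_i+\lambda I_d$. We have
\[
\begin{pmatrix}M_y&\Phi\\ \Phi&M'\end{pmatrix}
=\sum_i\begin{pmatrix}\chi_i&1\\1&\chi_i^{-1}\end{pmatrix}\otimes H_i+\begin{pmatrix}1&1\\1&1\end{pmatrix}\otimes\lambda I_d\succeq0 .
\]
Taking the Schur complement gives $\Phi M_y^{-1}\Phi\preceq M'$, and hence $\tr(M_y^{-1}\Phi)\le\tr(\Phi^{-1}M')$. A chi-squared variable with three degrees of freedom has $\E[\chi_i^{-1}]=1$. Therefore $\E M'=\Phi$ and $\E\,\tr(M_y^{-1}\Phi)\le d$. By Markov's inequality, $(\theta,y)\notin G$ with probability at most $1/4$.

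Next write $s_i=s_i(\theta)$ and $s_i'=s_i(\theta')$. The integral $\int_0^\infty u^{1/2}e^{-au}\,\dd u$ is proportional to $a^{-3/2}$, so \eqref{eq:p} gives
\[
\int\sqrt{p_\theta p_{\theta'}}
=e^{-\frac\lambda8\|\theta-\theta'\|_2^2}\prod_i\Big(\frac{2s_is_i'}{s_i^2+s_i'^2}\Big)^{3/2}
\ge e^{-\|\iota(\theta)-\iota(\theta')\|_2^2}.
\]
Here we used that the $i$th fraction equals $1/\cosh(\log s_i-\log s_i')$ and that $\cosh t\le e^{t^2/2}$. By \eqref{eq:TV}, $\|p_\theta-p_{\theta'}\|_{\TV}\le\sqrt2/6<1/4$, so $\min(p_\theta,p_{\theta'})$ has mass at least $3/4$. Removing the $y$ with $(\theta,y)\notin G$, and then those with $(\theta',y)\notin G$, costs at most $1/4$ each time.
\end{proof}

The next proof is the standard overlap argument for a Metropolis random walk, which pairs each step with its negative; compare \cite{ALPW24}.

\begin{lemma}[Overlap of the Metropolis steps]\label{lem:inner}
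If $\theta,\theta'\in G_y$ and $\|\theta-\theta'\|_{M_y}<\sigma/4$, then $Q_y(\theta,\cdot)$ and $Q_y(\theta',\cdot)$ overlap by $1/22$.
\end{lemma}

\begin{proof}
Label the points so that $V_y(\theta)\le V_y(\theta')$, and let $B:=\{z\in\Int(K):V_y(z)\le V_y(\theta)+1\}$. From either point, a proposal in $B$ is accepted with probability at least $1/e$.

Let $v\sim N(0,\sigma^2M_y^{-1})$. Since $\theta\in G_y$, we have $\E\big[\|v\|^2_{\Phi(\theta)}+\|v\|_{M_y}^2\big]\le\sigma^2(4d+d)=1/20$. So, with probability at least $1/2$,
\[
\|v\|^2_{\Phi(\theta)}+\|v\|_{M_y}^2\le1/10 .
\]
Suppose this holds, and put $t_i:=a_i^\top v/s_i(\theta)$. Then $\sum_it_i^2+\lambda\|v\|_2^2\le1/10$, and in particular $\theta\pm v\in\Int(K)$. The second difference $f(\theta+v)+f(\theta-v)-2f(\theta)$ is at most $2L\|v\|_2$ in the Lipschitz case and at most $\beta\|v\|_2^2$ in the smooth case. In both cases it is at most $1$. Using $-\log(1-x)\le2x$ on $[0,\frac12]$,
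\[
V_y(\theta+v)+V_y(\theta-v)-2V_y(\theta)\le1+\|v\|_{M_y}^2-3\sum_i\log(1-t_i^2)\le1+\frac1{10}+\frac6{10}<2 .
\]
Hence at least one of $\theta\pm v$ lies in $B$. Since $v$ and $-v$ have the same law, $q_\theta(B)\ge1/4$.

By \eqref{eq:TV}, $\|q_\theta-q_{\theta'}\|_{\TV}\le\|\theta-\theta'\|_{M_y}/(2\sigma)\le1/8$, and so $\int_B\min(q_\theta,q_{\theta'})\ge1/8$. Both transition laws dominate $e^{-1}\mathbf 1_B\min(q_\theta,q_{\theta'})$, whose mass is at least $1/(8e)>1/22$.
\end{proof}

\begin{lemma}[One round contracts]\label{lem:contraction}
Let $P$ be the Markov operator of one round, and let $g$ be bounded and measurable with $\E_\pi g=0$. Then $\E_\pi Pg=0$ and
\[
\|Pg\|^2_{L^2(\pi)}\le\Big(1-\frac1{10^{11}\nu}\Big)\|g\|^2_{L^2(\pi)} .
\]
\end{lemma}

\begin{proof}
We regard all functions as functions of $(\theta,y)$, and $\|\cdot\|$ denotes the norm of $L^2(\Pi)$. By reversibility, the operator $(QF)(\theta,y):=\int F(z,y)\,Q_y(\theta,\dd z)$ is self-adjoint on $L^2(\Pi)$ and preserves means. Put $F_j:=Q^jg$. Then $Pg=\E_\Pi[F_d\mid\theta]$, which has mean zero.

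\smallskip\noindent
\emph{Decrease over a round.} Expanding the square shows that
\[
\Delta_j:=\iint\big(F_j(\theta,y)-F_{j-1}(z,y)\big)^2\,Q_y(\theta,\dd z)\,\dd\Pi(\theta,y)=\|F_{j-1}\|^2-\|F_j\|^2 .
\]
Self-adjointness gives $\langle F_{j-1},F_{j+1}\rangle=\|F_j\|^2$, and so $\Delta_j-\Delta_{j+1}=\|F_{j-1}-F_{j+1}\|^2\ge0$. Hence $\|g\|^2-\|F_d\|^2=\Delta_1+\dots+\Delta_d\ge d\Delta_d$. Since $Pg$ is an orthogonal projection of $F_d$,
\begin{equation}\label{eq:drop}
\|g\|^2-\|Pg\|^2\ge d\Delta_d+\|F_d-Pg\|^2 .
\end{equation}

\noindent
\emph{First use of Lemma \ref{lem:overlap}.} Fix $y$ with $G_y\ne\emptyset$. Take
\[
\Omega=G_y,\qquad\mu=\pi_y(\cdot\mid G_y),\qquad\iota(\theta)=M_y^{1/2}\theta,\qquad\kappa_\theta=Q_y(\theta,\cdot).
\]
The set $G_y$ and the function $V_y(\theta)-\frac12\theta^\top M_y\theta$ are convex, so Lemma \ref{lem:BL} gives (i) with $\Lambda=1$. Lemma \ref{lem:inner} gives (ii) with $\gamma=1/22$ and $r=1/(40\sqrt d)$. The resulting constant is $22(1+240\sqrt d)^2\le C_1d$, where $C_1:=1.3\cdot10^6$.

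Apply the lemma to the pair of functions $F_d(\cdot,y)$ and $F_{d-1}(\cdot,y)$. Let $h(y)$ be the mean of $F_d(\cdot,y)$ under $\mu$, and set $h(y):=0$ if $G_y$ is empty. Multiplying by $\pi_y(G_y)$ and integrating over $y$ gives
\begin{equation}\label{eq:inner}
\|\mathbf 1_G\,(F_d-h)\|^2\le C_1\,d\Delta_d .
\end{equation}

\noindent
\emph{Second use of Lemma \ref{lem:overlap}.} Take $\Omega=\Int(K)$, $\mu=\pi$, $\kappa_\theta=p_\theta^G$, and $\iota$ as in Lemma \ref{lem:outer}. Lemma \ref{lem:poincare} gives (i) with $\Lambda=2\sqrt\nu$. Lemma \ref{lem:outer} gives (ii) with $\gamma=1/4$ and $r=1/6$. The resulting constant is $4(1+72\sqrt\nu)^2\le C_2\nu$, where $C_2:=2.2\cdot10^4$. Apply the lemma to the pair $Pg$ and $h$, and then use \eqref{eq:inner} and \eqref{eq:drop}:
\begin{align*}
\|Pg\|^2\le C_2\nu\,\|\mathbf 1_G\,(Pg-h)\|^2
&\le2C_2\nu\big(\|Pg-F_d\|^2+\|\mathbf 1_G\,(F_d-h)\|^2\big)\\
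&\le2C_1C_2\nu\big(\|g\|^2-\|Pg\|^2\big).
\end{align*}
Since $1+2C_1C_2\nu\le10^{11}\nu$, rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $w/\delta<2$ was settled in Section \ref{sec:algorithm}, so assume $w/\delta\ge2$.

\medskip\noindent
\textbf{Bounding the runtime.}
Consider one round.
\begin{itemize}
\item Computing the slacks and drawing $y$ takes $O(\nnz(A)+d)$ operations.
\item Forming $M_y$ takes $O(d^2+\sum_i\nnz(a_i)^2)\le O(d^2+d\cdot\nnz(A))$ operations, and factoring it takes $O(d^3)$.
\item Each of the $d$ inner steps consists of a triangular solve, a membership test and at most two evaluations of $V_y$. It takes $O(d^2+\nnz(A)+T_f)$ operations.
\end{itemize}
So a round costs $O(d)\times(\nnz(A)+d^2+T_f)$. Multiplying by $T=O((m+\lambda R^2)\log\frac w\delta)$, with $\lambda=L^2$ or $\lambda=\beta$, gives the two stated bounds.

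\medskip\noindent
\textbf{Bounding the total variation distance.}
Let $\mu_0\le w\pi$ be the initial law. For a Borel set $S\subseteq K$, put $g:=\mathbf 1_S-\pi(S)$. Applying Lemma \ref{lem:contraction} $T$ times,
\[
|\mu(S)-\pi(S)|=\Big|\int P^Tg\,\dd\mu_0\Big|\le w\,\|P^Tg\|_{L^2(\pi)}\le w\exp\Big(-\frac T{2\cdot10^{11}\nu}\Big)\le\delta .\qedhere
\]
\end{proof}

\section{Conclusion}

The running time of \cite{MV24} can be reached with one Cholesky factorization every $d$ steps, by a chain that preserves $\pi$ exactly. Apart from convexity, the proof uses $f$ only through the bound on second differences in Lemma \ref{lem:inner}, which is why one argument covers the Lipschitz and smooth cases. The question raised in \cite{MV24}, whether the $d^2$ term can be removed for sparse $A$, is not addressed here. It would also be natural to ask whether the cooling scheme of \cite{GSTY26} can supply the warm start for general $f$ within the same budget.

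\appendix

\section{Additional comparisons with earlier proofs}\label{sec:comparison}

\paragraph{Approach of \cite{MV24}.}
That proof has three parts.
\begin{itemize}
\item The linear algebra uses the data structure of \cite{LS15}, whose hypothesis is checked by extending a Frobenius-norm estimate of \cite{LLV20}. Here this is replaced by a Cholesky factorization.
\item The determinant is handled by a trace estimator, the Hanson--Wright inequality, two series expansions, and a coupling with the exact walk. Here no determinant occurs.
\item Mixing is quoted from \cite{MV23}, where it rests on estimates for the determinant and the reverse proposal, cross-ratio isoperimetry, and conductance. Here mixing is proved in Lemmas \ref{lem:overlap}--\ref{lem:contraction}.
\end{itemize}

\paragraph{Approach of \cite{GSTY26}.}
For $f\equiv0$, that paper needs no warm start and, given an approximate analytic center, runs in $\tilde O(m^2d^{\omega-1})$ operations, where $\omega$ is the matrix multiplication exponent. For dense $A$ this is faster than Theorem \ref{thm:main}. Its weights multiply the slacks linearly and have shape parameter of order $\log(m/\delta)$, so that all $m$ slacks lie in a box with high probability. It proves a weak Poincar\'e inequality for the inner walk and compares the result with the ideal Gibbs sampler, whose convergence comes from \cite{GST26}.

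Here the box is replaced by a single trace condition, which only has to hold with probability $3/4$. This is enough because Lemma \ref{lem:overlap} accepts kernels of mass less than one, so bad pairs lower the overlap constant and create no additive error. The same lemma does the work of both the weak Poincar\'e inequality and the theorem on the ideal sampler.

\end{document}
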